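\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\fu}{{\mathsf u}}
\newcommand{\fv}{{\mathsf v}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Discriminants of exceptional unimodal singularities]{Complements of discriminants of exceptional unimodal real function singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local connected components of the complements of the discriminant varieties are enumerated for all real forms of the fourteen exceptional unimodal function singularities. Their numbers range from 17 to 115.

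It is also shown that V.~Vassiliev's lists of 44 and 14 components for the singularities $X_{10}^3$ and $X_{10}^1$ are complete.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The {\em discriminant} of a real function singularity cuts the parameter space of its versal deformation into finitely many pieces. They are the rigid isotopy classes of smoothings of the zero-level set, so counting them is a local form of Hilbert's 16th problem.

V.~Vassiliev \cite{V3} constructed 44 such pieces for the singularity $X_{10}^3$ and 14 for $X_{10}^1$, and conjectured that there are no others. We solve the enumeration problem for all real forms of the fourteen {\em exceptional} families, which close Arnold's list of unimodal singularities; see Theorem \ref{main}. The class $X_{10}$ occurs in the deformations of $Z_{11}$ and $W_{12}$, and we also prove that Vassiliev's two bounds are exact; see Theorem \ref{x10}. The proofs use no computer calculations.

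For simple singularities and for $X_{10}$, a component is determined by the action of complex conjugation on the vanishing homology, taken up to monodromy. This fails for the exceptional singularities: up to twelve components can have the same homological type. Most of the paper is concerned with this effect.

\subsection{Main objects}
Let $f:(\C^n,\R^n,0)\to(\C,\R,0)$ be an analytic germ with an isolated critical point, and let $\{f_s\}$ be its real versal deformation. The {\em real discriminant} $\Sigma$ consists of the real parameters $s$ for which the hypersurface $f_s=0$ has a real singular point near the origin. By a {\em component} of $f$ we mean a local connected component of the complement of $\Sigma$ at $s=0$.

The number of components does not depend on the versal deformation. It is preserved by {\em stable $\mbox{\rm RL}$-equivalence}, that is, by changes of coordinates in the source and target (including $f\mapsto -f$) and by adding non-degenerate quadratic forms in new variables; see \cite{AVGZ}, \cite{V3}.

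\subsection{Previous results}
E.~Looijenga \cite{Lo78} identified the components of simple singularities with conjugacy classes of involutions. Explicit lists for simple and parabolic singularities are given in \cite{V1} and \cite{V2}. In two variables, the topological types of the corresponding zero-level sets had been found by O.~Viro \cite{viro}. The lower bounds for $X_{10}$ are proved in \cite{V3}.

The complex deformation spaces of the exceptional singularities were described in terms of K3 surfaces by H.~Pinkham \cite{Pin} and Looijenga \cite{Lo84}, \cite{Lo03}. In particular, Looijenga found that the period map omits certain hyperplanes. We combine this description with the method of V.~Nikulin \cite{Nik} and V.~Kharlamov \cite{Kh} for real K3 surfaces. The real traces of the omitted hyperplanes lead to chirality problems like the one solved by S.~Finashin and Kharlamov \cite{FK1}, \cite{FK2} for cubic fourfolds. The lattices and walls that arise for $E_{14}$ are among theirs.

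\section{Main results}

\subsection{Exceptional singularities}
By Arnold's classification \cite{AVGZ}, every real exceptional unimodal singularity is stably RL-equivalent to a function $f_0+t\varphi$, $t\in\R$. Here $f_0$ is one of the sixteen polynomials of Table \ref{t1}, and the monomial $\varphi$ generates the socle of its local algebra. The third column of the table contains the Dolgachev numbers.

\begin{theorem}
\label{main}
For every real exceptional unimodal singularity and every value of its modulus, the number of local connected components of the discriminant complement is as shown in Table \ref{t1}.
\end{theorem}

\begin{table}[ht]
\caption{Numbers of components}
\label{t1}
\begin{tabular}{|l|l|c|c|}
\hline
Class & $f_0$ & $(p_1,p_2,p_3)$ & Components\\
\hline
$E_{12}$ & $x^3+y^7$ & $(2,3,7)$ & 24\\
$E_{13}$ & $x^3+xy^5$ & $(2,4,5)$ & 48\\
$E_{14}$ & $x^3+y^8$ & $(3,3,4)$ & 48\\
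$Z_{11}$ & $x^3y+y^5$ & $(2,3,8)$ & 34\\
$Z_{12}$ & $x^3y+xy^4$ & $(2,4,6)$ & 81\\
$Z_{13}$ & $x^3y+y^6$ & $(3,3,5)$ & 81\\
$W_{12}$ & $x^4+y^5$ & $(2,5,5)$ & 30\\
$W_{13}$ & $x^4+xy^4$ & $(3,4,4)$ & 79\\
\hline
$Q_{10}$ & $x^3+y^2z+z^4$ & $(2,3,9)$ & 17\\
$Q_{11}$ & $x^3+y^2z+xz^3$ & $(2,4,7)$ & 36\\
$Q_{12}^-$ & $x^3+y^2z-z^5$ & $(3,3,6)$ & 45\\
$Q_{12}^+$ & $x^3+y^2z+z^5$ & $(3,3,6)$ & 40\\
$S_{11}$ & $x^4+y^2z+xz^2$ & $(2,5,6)$ & 35\\
$S_{12}$ & $x^2y+y^2z+xz^3$ & $(3,4,5)$ & 57\\
$U_{12}^-$ & $x^3-xy^2+z^4$ & $(4,4,4)$ & 115\\
$U_{12}^+$ & $x^3+xy^2+z^4$ & $(4,4,4)$ & 28\\
\hline
\end{tabular}
\end{table}

The proof occupies \S\S \ref{red}--\ref{count}. It gives more than the totals: the homological types are listed in \S \ref{types}, and the number of components of each type is found in \S \ref{count}.

\subsection{Singularities of class $X_{10}$}
The classes $X_{10}^3$ and $X_{10}^1$ are represented by $x^4-x^2y^2+y^5$ and $x^4+x^2y^2+y^5$.

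\begin{theorem}
\label{x10}
The singularity $X_{10}^3$ has exactly 44 components, and the singularity $X_{10}^1$ has exactly 14.
\end{theorem}

This is proved in \S \ref{px10}.

\section{Reduction to lattices}
\label{red}

\subsection{Deformations of lower weight}
We replace a function $f(x,y)$ by $f(x,y)-z^2$. Then each $f_0$ is quasihomogeneous, with coprime weights $w_1,w_2,w_3$ and degree $d=w_1+w_2+w_3+1$. Its local algebra has a basis of monomials $\varphi_1,\dots,\varphi_{\mu-1}$ of weights less than $d$ and $\varphi_\mu=\varphi$ of weight $d+2$. Put
$$f_s=f_0+s_1\varphi_1+\dots+s_{\mu-1}\varphi_{\mu-1},\qquad X_s=\{f_s=0\}\subset\C^3 .$$
The next lemma is a real version of K.~Wirthm\"uller's triviality theorem \cite{Wi}.

\begin{lemma}
For any $t$, the components of $f_0+t\varphi$ correspond bijectively to the connected components of the set of $s\in\R^{\mu-1}$ for which $X_s$ is non-singular.
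\end{lemma}

\noindent
{\it Proof.} Using dilations, we can assume that $t$ is small and work in the versal family $f_s+t\varphi$. In its Jacobian algebra write $(f_s+t\varphi)\varphi_i=\sum_j c_{ij}\varphi_j$. The flows of the vector fields $(c_{i1},\dots,c_{i\mu})$ preserve $\Sigma$.

Suppose that all $c_{i\mu}$ vanish at a point $(s,0)$. For $t=0$ the residue functional vanishes on $\varphi_1,\dots,\varphi_{\mu-1}$. The residue pairing is non-degenerate, so $f_s=0$ in the Jacobian algebra, and Euler's identity gives $s=0$.

Hence $\partial/\partial t$ lifts to a field preserving $\Sigma$ near a small weighted sphere $\|s\|=\mbox{const}$ in the hyperplane $t=0$. Extend this field by dilations. Its flow trivializes $\Sigma$ along $t$ in a region $\{s\ne0,\ |t|\,\|s\|^2<\varepsilon\}$ and changes $\|s\|$ by a bounded factor. The $t$-axis lies in $\Sigma$. So the local components at its points are those of the dilation-invariant set $\R^{\mu-1}\setminus\Sigma$.

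Finally, a real surface with a non-real singular point has at least two singular points. Such surfaces form a set of codimension at least 2. \hfill $\Box$
\medskip

Any polynomial $f_0+(\mbox{terms of lower weight})$ can be reduced to some $f_s$ by a change of variables with identical principal part. These changes form a connected group, so we may represent components by arbitrary such polynomials.

\begin{definition} \rm
The {\em mirror} is the dilation by $-1$. A component is {\em achiral} if the mirror preserves it, and {\em chiral} otherwise. A {\em mirror orbit} is an achiral component or a pair of chiral ones exchanged by the mirror.
\end{definition}

\subsection{Periods}
All lattices are even. The root lattices $\bA_n,\bD_n,\bE_n$ are negative definite, a {\em root} is a vector of square $-2$, and $\bU$ is the hyperbolic plane. The discriminant group and form of a lattice $M$ are $A_M$ and $q_M$. If $M$ is hyperbolic, its {\em cones} are the two components of $\{y\in M\otimes\R: y^2>0\}$.

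We use the following theorem of Pinkham and Looijenga \cite{Pin}, \cite{Lo84}. Let $X_s$ be non-singular. The minimal resolution $Y_s$ of its closure in ${\mathbb P}(w_1,w_2,w_3,1)$ is a K3 surface. The residue of $dx\,dy\,dz/f_s$ extends to a holomorphic form $\omega_s$ on $Y_s$. The curve $Y_s\setminus X_s$ consists of smooth rational curves with dual graph $T_{p_1,p_2,p_3}$. Conversely, take a K3 surface with a non-zero holomorphic 2-form and a labelled configuration of this kind meeting every $(-2)$-curve. Then it is isomorphic, with these structures, to exactly one $Y_s$, and the isomorphism is unique.

The curves at infinity span a primitive hyperbolic sublattice $T$ of rank $22-\mu$ in the K3 lattice $K$. The primitive embedding $T\subset K$ is unique up to isometry \cite[1.14.4]{Nik}. Put $L=T^\perp$, and let $O(K,T)$ be the group of isometries identical on $T$. We write $T(Q_{10})$, etc., when the class has to be specified.

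The graph of $T$ contains the affine diagram $\tilde E_m$. Here $m=8$ if $(p_1,p_2)=(2,3)$, $m=7$ in the other cases with $p_1=2$, and $m=6$ if $p_1\ge3$. Let $F$ be the null root of this diagram. Each remaining vertex $b$ has $b\cdot F=0$ or 1; in the second case we call it a {\em section}.

\begin{definition} \rm
A root $\rho\in K$ is {\em critical} if $\rho\cdot F=0$ and $\rho$ is neither orthogonal to $\tilde E_m$ nor contained in its span.
\end{definition}

The image of the period map was determined in \cite{Lo84}. We need it in the following form.

\begin{proposition}
\label{period}
The set of non-singular surfaces $X_s$ is the quotient by a free action of $O(K,T)$ of the set of $\omega\in L\otimes\C$ with $\omega^2=0$, $\omega\cdot\bar\omega>0$, which are orthogonal to no root of $L$ and to no critical root.
\end{proposition}

\noindent
{\it Proof.} On $Y_s$ the curves of $\tilde E_m$ form a fiber of an elliptic pencil. An algebraic root orthogonal to $F$ is supported, modulo $F$, on one fiber, so it is not critical. The lattice $T$ contains an ample class. Hence no root of $L$ is algebraic, and the Torelli theorem gives injectivity and freeness.

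Conversely, take a marked K3 surface with period $\omega$. Changing the marking by reflections and a sign, we make $F$ the class of an elliptic pencil. As there are no algebraic critical roots, $\tilde E_m$ spans the lattice of one fiber. After further reflections its vertices are the components of that fiber.

We add the other vertices one at a time, sections first. Let the connected subgraph $B$ be realized by curves, and let $b$ be the next vertex. By reflections in the $(-2)$-curves disjoint from $B$ we make $b$ non-negative on all these curves. The class $b$ is effective, because it is positive on a nef divisor supported on $B$.

Let $b\cdot F=1$. Write $b=S+V$, where $S$ is a section of the pencil and $V\ge0$ is vertical. Then $b\cdot V=V^2/2$. If $V\neq0$, this number is negative, so $b\cdot D<0$ for a vertical $(-2)$-curve $D$. This curve must meet a section $b'\in B$. Thus $D\cdot(b'-b)\ge2$. Equality holds, since $(b'-b)^2=-4$ and the algebraic classes orthogonal to $F$ have non-positive squares. But then $b'-b+D$ is a critical root. Hence $V=0$.

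Let $b\cdot F=0$. Then $b$ is represented by a vertical divisor with no component in $B$. Exactly one of its components, $S$, meets $B$, and it has multiplicity one. Writing $b=S+V$, we have $b\cdot V\ge0$. So $b\cdot S<0$ and $S^2=-2$. Again $b\cdot V=V^2/2$, and $V=0$. \hfill $\Box$
\medskip

The vertices of $\tilde E_m$ and a section on the shortest possible arm span a sublattice $\bU\oplus\bE_m\subset T$. Let $R$ be the projection of $T$ to its orthogonal complement; see Table \ref{t3}. The generators in that table satisfy
$$u^2=-\tfrac52\ \ (m=7),\qquad u^2=-\tfrac83\ \ (m=6),\qquad \alpha^2=-2,\qquad u\cdot\alpha=1 .$$
For $U_{12}$ we have $u_i^2=-\frac83$ and $u_1+u_2+u_3=0$.

Modulo $F$, a critical root is $\rho=\varpi+\lambda$, where $0\ne\varpi\in\bE_m^*$ and $\lambda\perp\bU\oplus\bE_m$. Let $v$ be its projection to $L\otimes\Q$. Only the roots with $v^2<0$ can be orthogonal to a period, and from now on we consider only these. For them $\varpi^2>-2$, so
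\begin{equation}
\label{lam}
m=7,\ \ \lambda^2=-\tfrac12,\qquad\mbox{or}\qquad m=6,\ \ \lambda^2=-\tfrac23 .
\end{equation}
In both cases $\bE_m+\Z\rho\cong\bE_{m+1}$.

\subsection{Real periods}
\label{realper}
Complex conjugation permutes the curves at infinity by a symmetry $\tau$ of the graph. It exchanges two arms for $Q_{12}^+$ and $U_{12}^+$. In the other fourteen cases $\tau=1$.

If $s$ is real, conjugation acts on $K$ by an involution $\sigma$ with $\sigma|_T=-\tau$ and $\sigma\omega=\bar\omega$. Conversely, by Proposition \ref{period}, if such an involution exists, then $s$ is real and $\sigma$ is induced by conjugation. Write $K_\pm$, $L_\pm$ for the eigenlattices. Then $\omega=\omega_++i\omega_-$, where $\omega_\pm$ are vectors of equal squares in the cones of the hyperbolic lattices $L_\pm$.

An excluded hyperplane has real codimension one only if the corresponding vector of $L\otimes\Q$ is an eigenvector of $\sigma$. The hyperplanes of the roots of $L_\pm$ can be ignored, because the reflections in them lie in $O(K,T)$ and commute with $\sigma$. Call the hyperplanes of critical vectors $v\in L_\pm\otimes\Q$ {\em walls}, and the pieces into which they cut the cones {\em chambers}. We obtain the following statement.

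\begin{proposition}
\label{gen}
The components correspond bijectively to the $O(K,T)$-orbits of triples $(\sigma,C_+,C_-)$, where $\sigma$ is an involution with $\sigma|_T=-\tau$ and hyperbolic $L_\pm$, and $C_\pm$ is a chamber of $L_\pm$. The mirror changes the signs of both chambers. \hfill $\Box$
\end{proposition}

{\em Until \S \ref{swap} we assume that $\tau=1$.} Then $L_+=K_+$. Put $N=K_-$ and $M=L_-$, so that $M$ is the orthogonal complement of $T$ in $N$.

The following facts are from \cite[\S\S 3.6, 3.10]{Nik}. An indefinite 2-elementary lattice is determined by its signature, the number $a$ of generators of its discriminant group, and the invariant $\delta$, equal to 0 if the discriminant form is integer-valued and to 1 otherwise. Every automorphism of this form is induced by an isometry. If $K_+$ has rank $r$ and invariants $a,\delta$, we denote $N$ by $(r,a)$ when $\delta=1$ and by $(r,a)_0$ when $\delta=0$. Put
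$$k=(r-a)/2,\qquad g=(22-r-a)/2 .$$
Since $T$ contains a sublattice of rank 8 and odd determinant, $g\ge4$. Table \ref{t2} lists all 31 possibilities. In each of them $Y_s(\R)$ consists of $k$ spheres and an orientable surface of genus $g$.

\begin{table}[ht]
\caption{The lattices $N$}
\label{t2}
{\scriptsize
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$g$ & $k=0$ & 1 & 2 & 3 & 4 & 5\\
\hline
10 & $(1,1)$ & $(2,0)_0$ &&&&\\
9 & $(2,2),(2,2)_0$ & $(3,1)$ &&&&\\
8 & $(3,3)$ & $(4,2)$ &&&&\\
7 & $(4,4)$ & $(5,3)$ & $(6,2)_0$ &&&\\
6 & $(5,5)$ & $(6,4),(6,4)_0$ & $(7,3)$ & $(8,2)$ & $(9,1)$ & $(10,0)_0$\\
5 & $(6,6)$ & $(7,5)$ & $(8,4)$ & $(9,3)$ & $(10,2),(10,2)_0$ & $(11,1)$\\
4 & $(7,7)$ & $(8,6)$ & $(9,5)$ & $(10,4),(10,4)_0$ & $(11,3)$ & $(12,2)$\\
\hline
\end{tabular}}
\end{table}

\begin{proposition}
\label{triples}
For $\tau=1$ the components correspond bijectively to the isomorphism classes of triples consisting of a lattice $N$ from Table \ref{t2}, a primitive embedding $T\subset N$, and a chamber $C$ of $M$. The mirror replaces $C$ by $-C$.
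\end{proposition}

\noindent
{\it Proof.} If $v\in K_+\otimes\Q$, then $\rho\cdot\sigma\rho=2+2v^2$ is an integer. By (\ref{lam}), $v^2=-\frac12$, so $2v=\rho+\sigma\rho$ is a root of $L$. Thus $-1$ and the reflections in the roots of $K_+$ act transitively on its chambers. These isometries extend by the identity on $N$. Finally, $K_+$ is determined by $N$, and every isometry of $N$ extends to $K$. \hfill $\Box$
\medskip

If one graph $T$ is contained in another with the same $m$, then deleting the extra vertices defines a {\em forgetful map} of components. It preserves $N$ and commutes with the mirror. In particular, it takes achiral components to achiral ones.

\section{Homological types}
\label{types}

Denote by $[\theta]$ the cyclic finite form with a generator of square $\theta \bmod 2$. Let $\fu,\fv,\fu_2$ be the discriminant forms of $\bU(2),\bD_4,\bU(4)$, and let $\fv_2$ be the form $-(x^2+xy+y^2)/2$ on $(\Z/4)^2$. The symbol $q_0$ always denotes a 2-elementary form.

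The 2-elementary group $H=(N^*\cap (T\otimes\Q))/T$ is a subgroup of both $A_T$ and $A_N$.

\begin{definition} \rm
The {\em (homological) type} of a component consists of $N$, the subgroup $H\subset A_T$, and the isometric embedding $H\to A_N$ up to automorphisms of $q_N$.
\end{definition}

By \cite[1.15.1]{Nik}, $q_M$ is the form induced by $q_N\oplus q_L$ on $G^\perp/G$, where $G$ is the graph of this embedding and $q_L=-q_T$. A type occurs if and only if there is a hyperbolic lattice of rank $\mu-r$ with this form. It determines the embedding $T\subset N$ if this lattice is unique and $O(M)\to O(q_M)$ is onto.

\begin{proposition}
\label{list}
The numbers of types are as shown in Table \ref{t3}.
\end{proposition}

\begin{table}[ht]
\caption{Lattices and types}
\label{t3}
{\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|l|c|c|}
\hline
Class & $m$ & $R$ & $q_L$ & $N$ occurring with $H=0$ & $H=0$ & $H\ne0$\\
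\hline
$E_{12}$ & 8 & 0 & 0 & $g\ge5$ & 24 & \\
$Z_{11}$ & 8 & $\bA_1$ & $[\frac12]$ & $g\ge6$ & 17 & 17\\
$Q_{10}$ & 8 & $\bA_2$ & $[\frac23]$ & $g\ge6$, not $(10,0)_0$ & 16 & \\
\hline
$E_{13}$ & 7 & 0 & $[-\frac12]$ & $g\ge5$ & 24 & 24\\
$Z_{12}$ & 7 & $\bA_1$ & $[-\frac12]\oplus[\frac12]$ & $g\ge6$ & 17 & $51+13$\\
$Q_{11}$ & 7 & $\bA_2$ & $[-\frac12]\oplus[\frac23]$ & $g\ge6$ & 17 & 16\\
$W_{12}$ & 7 & $u$ & $[-\frac25]$ & $g\ge5$, not $(10,2)_0$ & 23 & \\
$S_{11}$ & 7 & $u,\alpha$ & $[-\frac38]$ & $g\ge6$, not $(10,0)_0$ & 16 & 12\\
\hline
$E_{14}$ & 6 & 0 & $[-\frac23]$ & $g\ge4$, not $(10,4)_0$ & 30 & \\
$Z_{13}$ & 6 & $\bA_1$ & $[-\frac23]\oplus[\frac12]$ & $g\ge5$ & 24 & 22\\
$Q_{12}^-$ & 6 & $\bA_2$ & $[-\frac23]\oplus[\frac23]$ & $g\ge5$, not $(11,1)$ & 23 & \\
$W_{13}$ & 6 & $u$ & $[-\frac58]$ & $g\ge5$, not $(10,2)_0$ & 23 & 20\\
$S_{12}$ & 6 & $u,\alpha$ & $[-\frac2{13}]$ & $g\ge5$, not $(10,2)_0$ & 23 & \\
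$U_{12}^-$ & 6 & $u_1,u_2$ & $\fv_2$ & $g\ge6$, not $(10,0)_0$ & 16 & $36+9$\\
\hline
\end{tabular}}
\end{table}

\noindent
{\it Proof.} For our forms, Nikulin's existence criterion \cite[1.10.1]{Nik} reads as follows. The rank must be positive and at least the number of generators of $A_M$. If it equals the number of generators of the 2-part, and $q_M$ has no summand $[\pm\frac12]$, then we need the condition
\begin{itemize}
\item[$(*)$] the total number of summands $\fv$, $\fv_2$, $[-\frac38]$, $[-\frac58]$, $[\pm\frac23]$, $[-\frac25]$, $[-\frac2{13}]$ is even.
\end{itemize}
There is also a condition at an odd prime $p$ when the rank equals the number of generators of the $p$-part. It always holds here: the lattices are $\la6$, $\la{10}$, $\la{26}$, $\bU(3)$, $\bU(6)$ and $\la6\oplus\la{-6}$.

1. If $H=0$, then $q_M=q_N\oplus q_L$. This gives the fifth column.

2. Let $H\ne0$ be non-degenerate. Then $q_N=q_0\oplus q_T|_H$ and $q_M=q_0\oplus q_L|_{H^\perp}$, and the type is determined by $H$ and $q_0$. For $q_T|_H=[-\frac12]$, $[\frac12]$, or their sum, $q_0$ is the form of an entry of Table \ref{t2} in position $(k+1,g)$, $(k,g+1)$, or $(k+1,g+1)$, respectively. (The only other candidate, $(6,6)_0$ for $E_{13}$, violates $(*)$.) The entries that occur are:
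\begin{itemize}
\item for $Z_{11}$, the 17 with $k\ge1$, $g\ge5$;
\item for $Z_{13}$, the 22 with $k\ge1$ other than $(10,4)_0$;
\item for $E_{13}$, the 24 with $g\ge5$;
\item for $Q_{11}$, the 16 with $g\ge6$ other than $(10,0)_0$;
\item for $Z_{12}$, the 17 with $g\ge6$ if $q_T|_H=[\frac12]$, and the 17 with $k\ge1$, $g\ge5$ for each of the other two subgroups.
\end{itemize}

3. In the remaining cases $H$ is isotropic of order $2^j$, $j=1,2$. Call the type {\em characteristic} if $\delta=1$ and $H$ contains the characteristic element of $A_N$, and {\em ordinary} otherwise. For an ordinary type, $q_N=\fu^j\oplus q_0$ and $q_M=q_0\oplus q_L$. For a characteristic one, $q_N=\fu^{j-1}\oplus[\frac12]\oplus[-\frac12]\oplus q_0$ with $\delta(q_0)=0$. Then $q_M=q_0\oplus q'$, where $q'=\fu$, $[-\frac18]$, $[\frac18]$, $\fu_2$ for $Z_{12}$, $W_{13}$, $S_{11}$, $U_{12}^-$, respectively. For $j=1$ there are 21 such splittings:
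\begin{itemize}
\item ordinary: $(2,2)_0$, $(6,4)_0$, $(10,2)_0$, $(10,4)_0$, $(3,3)$, $(9,3)$, $(11,3)$, $(4,4)$, $(8,4)$, $(10,4)$, $(5,5)$, $(7,5)$, $(9,5)$, $(6,6)$, $(8,6)$, $(7,7)$;
\item characteristic: $(2,2)$, $(6,4)$, $(6,6)$, $(10,2)$, $(10,4)$.
\end{itemize}
For $W_{13}$, condition $(*)$ excludes only $(10,4)_0$. The other three classes need $g\ge5$, which leaves 14 splittings. Condition $(*)$ excludes the characteristic $(6,6)$ for all three, and $(10,2)_0$ for $S_{11}$ and $U_{12}^-$. For $U_{12}^-$ there are three choices of $H$; they are generated by the classes of $\frac32u_i$.

The case $j=2$ occurs only for $U_{12}^-$. The ordinary types are $(7,7)$, $(8,6)$ and $(9,5)$, since $(10,4)_0$ violates $(*)$. The characteristic types are $(6,6)$ and $(10,4)$, each with three choices of the characteristic element in $H$. \hfill $\Box$

\begin{lemma}
\label{uniq}
Let $M$ be hyperbolic with $q_M=q_0\oplus q'$, where $q'$ is one of $0$, $[\pm\frac23]$, $[-\frac25]$, $[-\frac2{13}]$, $[\theta/8]$ with $\theta$ odd, $\fu_2$, $\fv_2$. Then $M$ is unique in its genus, and $O(M)\to O(q_M)$ is onto. Consequently, for all classes except $Q_{12}^-$ the type determines the embedding $T\subset N$.
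\end{lemma}

\noindent
{\it Proof.} The case $q'=0$ was recalled above. For $\rk M\ge3$, Theorem 1.14.2 of \cite{Nik} applies unless the rank equals the number of generators of the 2-part and $q_M$ has no summand $\fu$ or $\fv$. This leaves the genera of
$$\la2\oplus\bA_1\oplus\la{-8},\quad \la8\oplus2\bA_1,\quad \bU(4)\oplus\bA_1,\quad \bU(4)\oplus2\bA_1 .$$
For an indefinite lattice of rank at least 3 with $|\det|$ a power of 2, both assertions hold if some isometry of $M\otimes\Z_2$, trivial on $A_M$, has spinor norm $\pm3$ \cite[Ch.~VIII]{MM}. Each of the four lattices has a vector of square $\pm6$, and the reflection in it is such an isometry.

For $\rk M\le2$ we have $\la6$, $\la8$, $\la{10}$, $\la{26}$, and binary lattices with $|\det|=5$, 12, 13, 16, 20, 52. These genera consist of one class. Here $O(q_M)=\{\pm1\}$, except for $|\det|=12$ and for $\bU(4)$. In those cases $O(q_M)$ has order 4, and its second generator is induced by the reflection in a vector of square $\pm4$ or $-8$, respectively. \hfill $\Box$

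\begin{lemma}
\label{top}
The surface $X_s(\R)$ has $k$ compact connected components, and its Euler characteristic is $23-\mu+2k-2g$. If it has $c$ non-compact connected components, then $|H|\le2^{c-1}$.
\end{lemma}

\noindent
{\it Proof.} The real part of the curve at infinity is a tree of $22-\mu$ circles. Adjacent circles cross once, so the tree lies on the surface of genus $g$. This gives the first sentence.

Exactly $2^{c-1}$ cycles mod 2 of this tree bound in $Y_s(\R)$. Represent an element of $H$ by $D/2$, where $D$ is a sum of distinct curves. Suppose that $D(\R)$ does not bound. Then it has odd intersection with a loop in $Y_s(\R)$. This loop bounds a 2-chain in $Y_s$. The chain minus its conjugate is a class in $N$ having odd product with $D$, a contradiction. \hfill $\Box$

\section{Walls and chirality}

\subsection{Crossing a wall}
\label{walls}
For a critical root $\rho$ let $T_\rho$ be the primitive hull of $T+\Z\rho$. The projection of $\lambda$ to $R\otimes\Q$ must be shorter than $\lambda$. The products of $\lambda$ with roots in $R$ are integers. We have $\lambda\cdot u\in\frac12+\Z$ for $m=7$, and, after a choice of sign, $\lambda\cdot u\in\frac13+\Z$ for $m=6$. By (\ref{lam}), this leaves the following possibilities.
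\begin{itemize}
\item For $E_{13}$, $Z_{12}$, $W_{12}$, $E_{14}$, $Z_{13}$, the lattice $T_\rho$ is 2-elementary.
\item For $Q_{11}$, $\lambda\perp R$, so $2\lambda$ is a root of $L$ and the wall can be ignored.
\item For $Q_{12}$, $\lambda\perp R$ and $T_\rho=T(Q_{11})$.
\item For $S_{11}$, $v^2=-\frac38$ and $T_\rho=T(Q_{10})$.
\item For $W_{13}$, either $\lambda\cdot u=-\frac23$, $v^2=-\frac12$ and $T_\rho$ is 2-elementary, or $\lambda\cdot u=\frac13$ and $T_\rho=T(W_{12})$.
\item For $S_{12}$, the pair $(\lambda\cdot u,\lambda\cdot\alpha)$ is $(-\frac23,0)$, $(\frac13,0)$, $(\frac13,-1)$ or $(-\frac23,1)$, with $-13v^2=6,8,2,2$. In the first two cases $T+\Z\rho$ is $T(Q_{11})$ or $T(S_{11})$. So $T_\rho$ is one of these two lattices or is 2-elementary.
\item For $U_{12}$, one product $\lambda\cdot u_i$ equals $-\frac23$, the other two equal $\frac13$, and $v^2=-\frac12$. Here $T_\rho=T+\Z\rho=T(S_{11})$, and $\frac32u_i$ is the element of order 2 in its discriminant group. (A proper overlattice would contain $\bE_8$. That would give three collinear vectors $v$ of equal squares with sum zero.)
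\end{itemize}

\begin{lemma}
\label{cross}
Let $\rho\in N$ define a wall.

{\rm a)} If $T_\rho$ is 2-elementary, then two chambers adjacent along this wall define components that are mirror images of each other.

{\rm b)} Otherwise, each chamber of the embedding $T_\rho\subset N$ lies in a common face of two chambers of $T\subset N$. If it is achiral, the conclusion of {\rm a)} holds.

{\rm c)} For any class except $Q_{12}^-$, a type contains at most $1+\nu$ mirror orbits. Here $\nu$ is the number of mirror pairs of chiral components of the lattices $T_\rho$ in {\rm b)} that give this type, summed over the kinds of walls.
\end{lemma}

\noindent
{\it Proof.} A root critical for $T$ either lies in $T_\rho$ or is critical for $T_\rho$. This gives the first assertion of b). In case a), the map equal to 1 on $T_\rho$ and $-1$ on $T_\rho^\perp$ preserves $N$. So in both cases some isometry fixes $T_\rho$ and takes the face to its negative. It preserves the sign of the product with $\rho$, hence takes one adjacent chamber to the negative of the other.

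For c), join two mirror orbits by an edge for each pair of chiral faces between them. By Lemma \ref{uniq} and a), b), this graph is connected. \hfill $\Box$

\begin{lemma}
\label{cusp}
Let $e\in M$ be a primitive isotropic vector orthogonal to a critical root $\rho\in N$. Suppose that the only walls containing $e$ are $(\rho+ne)^\perp$, $n\in\Z$, and that some $x\in M$ has $x\cdot e=0$, $x\cdot\rho=1$. Then some two chambers adjacent along $\rho^\perp$ define the same component.
\end{lemma}

\noindent
{\it Proof.} The vectors $v\in M^*$ have bounded squares. So a small horoball at $e$ meets only the walls containing $e$, which cut it into parallel strips. The transvection
$$y\mapsto y+(y\cdot e)x-(y\cdot x)e-\tfrac12x^2(y\cdot e)e$$
fixes $T$ and sends $\rho$ to $\rho-e$. It moves each strip to the next. \hfill $\Box$

\subsection{Exchanging the cones}

\begin{lemma}
\label{rev}
Let $M$ be hyperbolic with $q_M=q_0\oplus q'$, where $q'$ is $[\frac23]$, $[\frac18]$ or $[-\frac38]$, and $q_0$ has at most six generators. Then some isometry exchanges the cones of $M$ and is trivial on $A_M$, with the following exceptions.

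{\rm a)} For $\la6$, $\la8$ and $\la8\oplus\bA_1$, no isometry exchanging the cones is trivial on $2A_M$.

{\rm b)} For $\la6\oplus\bA_1$ and $\la8\oplus2\bA_1$, the reflection in the sum of the basis vectors exchanges the cones and is trivial on $2A_M$. For $\la6\oplus\bA_1$, every isometry with these two properties exchanges the two classes of square $-\frac12$.
\end{lemma}

\noindent
{\it Proof.} It suffices to find a vector of square 2 or a summand $\bU(2)$ and to change its sign. Suppose that the rank exceeds the number of generators of the 2-part of $A_M$. The signature congruence then gives $\rk M\ge4$, and $M$ represents 2 over every $\Z_p$. An indefinite lattice of rank at least 4 with this property represents 2 over $\Z$ \cite[Ch.~9]{Cas}.

Otherwise $M$ is $\la6\oplus n\bA_1$, $\la8\oplus n\bA_1$, $\bU(2)\oplus\bA_2(2)$ or $\bU(2)\oplus\bA_3(2)$. The first two represent 2 for $n\ge2$ and $n\ge3$, respectively. In a) all isometries are diagonal. In b) the vector has square 4. The group $O(\la6\oplus\bA_1)$ is generated by the reflection in it, the reflection in the root, and $-1$. \hfill $\Box$

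\subsection{Obstructions from Bezout's theorem}
Put
$${\mathcal B}=\{(7,3),\ (8,2),\ (9,1),\ (10,0)_0,\ (9,3),\ (10,2),\ (11,1)\}.$$

\begin{lemma}
\label{bez}
{\rm a)} A component of $E_{14}$ is chiral if $k\ge4$, or if $k\ge1$, $g\ge5$ and $(k,g)\ne(1,6)$. There is also a chiral component with $(k,g)=(1,6)$.

{\rm b)} For $N\in{\mathcal B}$, the components of $W_{12}$ are chiral, and $W_{13}$ has at least four components with $H=0$.
\end{lemma}

\noindent
{\it Proof.} Consider the plane curve $f(x,y)=0$. Give each oval the sign of $f$ just inside it.

a) The mirror is $y\mapsto-y$. By Lemma \ref{top} there are $k$ positive and $g-4$ negative ovals, on opposite sides of the unbounded arc. A horizontal line meets at most one oval. So the signs, ordered by $y$, form a word, which must be a palindrome if the component is achiral.

A curve $x=p(y)$ with $\deg p\le2$ meets $f=0$ in at most 8 points and has both ends in the region $f>0$. If it passed through three ovals with signs $(+,-,+)$, or through four positive ovals, there would be 10 points. A curve with $\deg p\le3$ meets $f=0$ in at most 9 points. So the pattern $(-,+,-)$ is possible only when there is no fourth oval. Thus $(-,+,-)$ is the only palindrome containing both signs.

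If $k\ge4$, choose points inside the first two and the last two positive ovals, and draw the curve $x=p(y)$, $\deg p\le3$, through them. Its cubic coefficient cannot vanish, and the mirror changes its sign.

The word $(-,-,+)$ is realized by $x^3-3x+P(y)$, where $P$ is monic of degree 8 with consecutive critical values $0,3,0,3,-3,0,-3$.

b) For $W_{12}$ the mirror is $x\mapsto-x$. The curve is a quintic with $k$ positive and $g-5$ negative ovals. For $N\in\mathcal B$ either $k\ge3$ or $(k,g-5)=(2,1)$. No line meets three ovals, so no ovals are nested. A horizontal line through a positive oval crosses the arc twice, so the positive ovals are ordered by $y$. Take the first three of them, or both of them and the negative oval. The orientation of the resulting triangle is an invariant of the component, and the mirror reverses it.

Now add $\varepsilon xy^4$ to such a polynomial, with $\varepsilon\ne0$ small. The projective quintic is smooth, so it keeps its ovals. In the coordinates $x'=\operatorname{sign}(\varepsilon)(x+y/\varepsilon)$, $y'=|\varepsilon|^{1/4}y$, the new polynomial is $x'^4+x'y'^4$ plus terms of lower weight. It is positive on a horizontal line above all ovals. Hence its unbounded positive region is connected, and $H=0$ by Lemma \ref{top}. The numbers $k,g$ are unchanged, and all positive ovals lie in the lower of the two unbounded negative regions. The orientation of the triangle is again an invariant, and it depends on the sign of $\varepsilon$. The mirror $y'\mapsto-y'$ gives two more components, with the positive ovals in the upper region. \hfill $\Box$

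\subsection{Realization of achiral components}

\begin{lemma}
\label{ach}
The following types contain achiral components: all types of $Q_{12}^-$, $S_{12}$ and $U_{12}^-$ with $k=0$, and all types of $U_{12}^-$ with $N=(6,4)_0$ or with $|H|=4$.
\end{lemma}

\noindent
{\it Proof.} We use the fact that the components of $Q_{11}$ and $S_{11}$ with $k\le1$ are achiral. It is proved in \S\S \ref{q10}, \ref{s11} without this lemma.

If $|H|=4$, then $T$ is glued to $M$ along the 2-elementary group $H^\perp=H$. So $-1$ on $M$ extends by the identity on $T$.

Next consider the following root lattices $J$.
$$
\begin{array}{c|cccc}
J & \bD_{10} & \bD_8\oplus\bA_1 & \bE_7\oplus2\bA_1 & \bD_6\oplus2\bA_1\\
N & (1,1) & (2,2) & (2,2)_0 & (3,3)\\
\hline
J & \bD_4\oplus3\bA_1 & 6\bA_1 & 5\bA_1 & \\
N & (4,4) & (5,5) & (6,4)_0 &
\end{array}
$$
Each has five orthogonal roots $\alpha_i$ such that $\eta=\frac12\sum\alpha_i$ is a shortest vector of a class in $J^*/J$. Write $\bE_7=\bE_6+\Z\rho$ with $\rho=\varpi+\lambda$. Let $\Lambda$ be generated by $\bE_7\oplus J$ and $\eta-\frac32\lambda$. All roots of $\Lambda$ lie in $\bE_7\oplus J$, and $\bU\oplus\bU\oplus\Lambda$ is the lattice $N$ shown.

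Embed $\bU\oplus\bE_6\subset T$ using the first $\bU$, and take $e$ in the second. We extend the embedding to $T$ and choose $x=x'-\frac32\lambda$, $x'\in\eta+J$, orthogonal to $T$. Then Lemmas \ref{cusp} and \ref{cross}b) give an achiral component.

The first five lattices $J$ contain $\bA_2$; let $\beta_1,\beta_2$ be its simple roots. The projection $J\to\bA_2^*$ is onto, so the products $x'\cdot\beta_i$ can be prescribed. For $Q_{12}^-$ take $R=\bA_2$ and $x'\perp\bA_2$. For $S_{12}$ take $u=\lambda+\beta_1$, $\alpha=\beta_2$, $x'\cdot\beta_1=-1$, $x'\cdot\beta_2=0$. For $U_{12}^-$ take
$$u_1=\lambda+\alpha_1,\qquad u_2=-\tfrac12\lambda-\eta,\qquad x'=\eta-\alpha_4-\alpha_5 .$$
Here $|H|=2$ if $\alpha_1$ spans a summand of $J$, which can be arranged in the last six cases. Otherwise $H=0$, which can be arranged in the first five. The three subgroups of order 2 are permuted by relabelling the arms.

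The remaining types are realized by mirror-invariant surfaces, whose types are found from Lemma \ref{top}. For $U_{12}^-$ we use:
\begin{itemize}
\item $x^3-xy^2-x+z^4$, a disc and an annulus: $N=(6,6)$, $|H|=2$;
\item $x^3-xy^2+z^4-1$, a sphere with three punctures: $N=(5,5)$, $H=0$;
\item $x^3-3xy^2-x^2-y^2+z^4-z^2+\varepsilon$ with small $\varepsilon>0$, a sphere and a sphere with three punctures: $(k,g)=(1,6)$, $H=0$.
\end{itemize}
In the last case $N=(6,4)_0$. Indeed, each type of $E_{14}$ is one mirror orbit by Lemma \ref{cross}. Its type $(6,4)_0$ is achiral by the case $J=5\bA_1$, so its type $(6,4)$ is chiral by Lemma \ref{bez}.

For $Q_{12}^-$ and $S_{12}$ we use
$$x^3+x+y^2z-z^5,\qquad x^3+xy+y^2z-z^5-z,$$
$$(x^2+1)y+y^2z+xz^3,\qquad (x-1)(x-3)y+y^2z+xz^3+(x-2)z .$$
These polynomials are quadratic in $y$. In each of the half-planes $z>0$, $z<0$, the discriminant is positive on one unbounded disc bounded by one arc; for the last polynomial there are two such discs. So there are no compact components, and the parts with $z\ne0$ have compactly supported Euler characteristics $2,2,2,4$. The parts with $z=0$ contribute $-1,-3,-1,-5$. This gives $(6,6)$ and $(5,5)$ for both classes. \hfill $\Box$

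\section{Proof of Theorem \ref{main}}
\label{count}

\subsection{$E_{12}$, $E_{13}$, $Z_{11}$, $Z_{12}$}
Here $T$ is 2-elementary, so $-1$ on $M$ extends by the identity on $T$, and all components are achiral. By Lemma \ref{cross} each type is one component. Table \ref{t3} gives 24, 48, 34 and 81.

\subsection{$Q_{10}$, $Q_{11}$}
\label{q10}
Walls play no role. So a type gives one component if the cones can be exchanged by an isometry fixing $T$, and two otherwise. For $Q_{10}$, and for $Q_{11}$ with $H\neq0$, the lattice $M$ is glued to $T$ along $2A_M$. By Lemma \ref{rev}, only $M=\la6$ is chiral; this is $N=(9,1)$ for $Q_{10}$ and $N=(10,2)$ for $Q_{11}$. For $Q_{11}$ with $H=0$ the gluing subgroup also contains a class of square $-\frac12$. The chiral types are then $(10,0)_0$ and $(9,1)$, with $M=\la6$ and $\la6\oplus\bA_1$. The totals are $16+1=17$ and $33+3=36$.

\subsection{$S_{11}$, $W_{12}$}
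\label{s11}
For $S_{11}$ with $H\ne0$ there are no walls, since $T(Q_{10})$ has odd determinant. The gluing subgroup is $2A_M$. By Lemma \ref{rev} only $(10,2)$ and $(9,3)$ are chiral, which gives 14 components.

Each of the 16 types with $H=0$ comes from an embedding $T\subset T_\rho=T(Q_{10})\subset N$. For $N\ne(9,1)$ it is one mirror orbit by Lemma \ref{cross}.

Let $r\le6$; there are 13 such types. The lattice $M'=T_\rho^\perp\subset N$ has a primitive isotropic vector $e$. Indeed, it has rank at least 5 or is one of $\bU\oplus\bA_2(2)$, $\bU(2)\oplus\bA_2(2)$, $\la6\oplus3\bA_1$. The lattice $\bE_8$ splits off the definite lattice $\{F,e\}^\perp/(\Z F+\Z e)$, so the walls through $e$ are $(\rho+ne)^\perp$. Since $|\det T_\rho|=3$, the projection $N\to T_\rho^*$ is onto, and some $x\in M$ has $x\cdot\rho=1$. We have $3N\subset T_\rho\oplus M'$, and $e\cdot M'$ is $\Z$ or $2\Z$. So we can make $x\cdot e=0$ by adding a vector of $M'$. By Lemma \ref{cusp} these types are achiral.

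The types $(7,3)$ and $(8,2)$ are chiral by Lemma \ref{bez}b) and the forgetful map to $W_{12}$. For $(9,1)$ we have $M=\la8\oplus\bA_1$. The vectors of square $-\frac38$ in $M^*$ give two walls, hence three chambers in each cone. The only non-trivial isometry fixing $T$ is the reflection in the root. So there are 4 components. The total for $S_{11}$ is $14+13+2+2+4=35$.

Each type of $W_{12}$ is one mirror orbit. The seven types in $\mathcal B$ are chiral. Each of the other sixteen is the image of an achiral component of $S_{11}$. The total is 30.

\subsection{$E_{14}$, $Z_{13}$}
Each type is one mirror orbit. By Lemma \ref{ach} for $U_{12}^-$, twelve types of $E_{14}$ are achiral: the eight with $k=0$, and
$$(6,4)_0,\quad (8,6),\quad (9,5),\quad (10,4).$$
The other 18 are chiral by Lemma \ref{bez}a). The total is 48. By the forgetful maps, {\em these 18 lattices $N$ give only chiral components for every class with $m=6$}.

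For $Z_{13}$ with $H\ne0$ we have $N=\bA_1\oplus N'$. The components are those of $T(E_{14})\subset N'$, where $N'$ has $k\ge1$. There are $22+18=40$ of them.

For $H=0$, the seven types with $k=0$ are achiral by Lemma \ref{ach}. The other 17 are chiral. This needs proof only for $(6,4)_0$. In that case $M$ is the lattice of the chiral type $(7,5)$ of $E_{14}$, and every wall for $E_{14}$ is a wall for $Z_{13}$. So no isometry trivial on the 3-part of $A_M$ takes a chamber to its negative. The total is $40+7+34=81$.

\subsection{$W_{13}$}
If $H\ne0$, there are no walls with $T_\rho=T(W_{12})$, so each of the 20 types is one mirror orbit. Seven of them have $N$ chiral for $E_{14}$: these are $(6,4)$, $(7,5)$, $(8,4)$, $(9,3)$, $(10,2)$, $(10,2)_0$, $(11,3)$. The other 13 are images of achiral components of $U_{12}^-$ from Lemma \ref{ach}. This gives 27 components.

Let $H=0$. For $N\notin\mathcal B$ we have $\nu=0$. The eight types with $k=0$ or $N=(6,4)_0$ are achiral by Lemma \ref{ach}. The other eight are chiral already for $E_{14}$. For $N\in\mathcal B$ we have $\nu=1$, so Lemmas \ref{cross} and \ref{bez}b) give exactly four components. The total is $27+8+16+28=79$.

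We record a consequence:
\begin{itemize}
\item[$(**)$] for $N\in\mathcal B$, crossing a wall with $\lambda\cdot u=\frac13$ changes the mirror orbit of the component of $W_{13}$.
\end{itemize}

\subsection{$Q_{12}^-$}
The lattice $M$ is unique in its genus. For rank at least 4 this is \cite[1.14.2]{Nik}. For rank 3 it holds since $|\det M|<128$ \cite[Ch.~15]{CS}, and in rank 2 the lattice is a rescaled unimodular one.

The embedding $T\subset N$ is given by an identification of the 3-part of $q_M$ with $[-\frac23]\oplus[\frac23]$. This form has automorphism group $\{\pm1\}^2$. The reflections in the walls preserve $M$, so $O(M)$ is transitive on chambers. Hence the number of components of a type is the index in $\{\pm1\}^2$ of the image $I$ of the stabilizer of a chamber. The element $(-1,-1)$ lies in $I$ exactly when the components are achiral. By Lemma \ref{ach} and the forgetful map to $Z_{13}$, this means $k=0$.

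With four exceptions, $M=M_1\oplus\bA_2$ or $M=M_1\oplus\la{-6}$, where $\rk M_1\ge2$ and $q_{M_1}=q_0\oplus[\frac23]$. Every wall meeting a cone of $M_1$ contains $M_1$. So the negative of the isometry of $M_1$ given by Lemma \ref{rev}, extended by the identity, preserves a chamber. Thus $(1,-1)\in I$. This gives one component for each of the 7 types with $k=0$, and two for each of 12 other types.

The exceptions are as follows.
\begin{itemize}
\item $(10,2)_0$: $M=\bU(6)$ has no walls, and $|I|=2$.
\item $(10,0)_0$ and $(10,2)$: $M=\bU(3)$ or $\la6\oplus\la{-6}$. The only non-trivial isometry preserving the cones is the reflection in the wall, so $|I|=1$.
\item $(9,1)$: $M=\bU(3)\oplus\bA_1$, with basis $e,e',\alpha$. The isometries preserving the cones are generated by the reflections in $e-e'$, $\alpha$, $e'-\alpha$; the triangle has angles $\frac\pi2,\frac\pi6,0$. The first vector defines a wall. The stabilizer of a chamber is generated by the reflections in the two roots, so $|I|=1$.
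\end{itemize}
The total is $7+24+2+12=45$.

\subsection{$S_{12}$}
The seven types with $k=0$ have $\nu=0$ and are achiral. The other 16 contain only chiral components, by the forgetful map to $Z_{13}$. By \S\S \ref{q10}, \ref{s11}, the non-zero values of $\nu$ are
$$
\begin{array}{c|cccccc}
N & (7,3) & (8,2) & (9,3) & (10,0)_0 & (10,2) & (9,1)\\
\hline
\nu & 1 & 1 & 1 & 1 & 2 & 3
\end{array}
$$
We claim that the bound $1+\nu$ is attained. Then the total is $7+2(16+9)=57$. For the first three types the claim follows from $(**)$.

For the others, note that every isometry of $M$ extends, up to sign, by the identity on $T$. So the mirror orbits are the orbits of chambers under the group $O^+(M)$ of isometries preserving a cone. No element of this group preserves a chiral face and exchanges its sides. It suffices to show that the image of each chiral face separates the quotient of the hyperbolic space of $M$ by $O^+(M)$. Then the graph in Lemma \ref{cross}c) is a tree.

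For $(10,0)_0$ and $(10,2)$ the group is infinite dihedral. The quotient is a segment, and the image of a chiral face is an interior point.

For $(9,1)$ we have $M=\bU\oplus\la{-26}$. The group $O^+(M)$ contains the genus zero group $\Gamma_0(13)/\{\pm1\}$, and its only cusp is fixed by a reflection. So the compactified quotient is a disc with the cusp on its boundary.

Consider a finite endpoint of a face. There $\bE_6$ and the critical roots generate $\bE_8$. So we have three vectors $\lambda_1+\lambda_2+\lambda_3=0$ whose projections $v_i$ are not collinear. By \S \ref{walls} their products with $(u,\alpha)$ are $(-\frac23,0)$, $(\frac13,0)$, $(\frac13,0)$; the only other triple with sum zero has $-13v_i^2=8,2,2$ and is collinear. Then $\lambda_2-\lambda_3$ is a root of $M$, and the endpoint maps to the boundary of the disc. Hence the image of a chiral face is a simple closed curve or an arc with both ends on the boundary, and it separates the disc.

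\subsection{$U_{12}^-$}
For $|H|=4$ there are no walls, and Lemma \ref{ach} gives 9 components.

Fix $H$ of order 2. Each of the 12 types has walls, all of one kind, and the faces are components of $S_{11}$ with $H\ne0$. The seven types with $k=0$ or $N=(6,4)_0$ give one component each. The types $(6,4)$, $(7,5)$, $(8,4)$ have $\nu=0$ and are chiral. The types $(9,3)$ and $(10,2)$ have $\nu=1$ and give four components each by $(**)$. The three choices of $H$ give $3(7+6+8)=63$ components.

Let $H=0$. The 13 types with $r\le6$ have $\nu=0$. Seven are achiral by Lemma \ref{ach} and six are chiral already for $E_{14}$, which gives 19 components.

The reflection in a wall preserves $L$ and acts on $A_L$ as a transposition of arms. So the group $S_3\times\Z/2$, generated by relabellings and the mirror, is transitive on the components of a type. For $(7,3)$ and $(8,2)$, an isometry fixing $T(Q_{10})\supset T(S_{11})\supset T$ exchanges the cones. Thus $S_3$ is already transitive, and the number of components divides 6. It is at least 4 by $(**)$, so it equals 6.

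For $(9,1)$ we have $M=\bU(4)\oplus\bA_1$, with basis $e,e',\alpha$. The group $O^+(M)$ is generated by the reflections in $\alpha$, $e-e'$, $e'-2\alpha$; the triangle has angles $\frac\pi2,\frac\pi3,0$. The last two vectors define walls. So the stabilizer of a chamber acts trivially on $A_M$, and $S_3\times\Z/2$ acts freely on the components. There are 12 of them.

The total is $9+63+19+6+6+12=115$.

\subsection{$Q_{12}^+$, $U_{12}^+$}
\label{swap}
We return to Proposition \ref{gen}. For $Q_{12}^+$, the critical vectors are the vectors of square $-\frac23$ in two classes $\pm\xi\in A_L$, and $\sigma\xi=\xi$. For $U_{12}^+$, they are the vectors of square $-\frac12$ in six classes $\pm\xi,\pm\xi',\pm\xi''$ with $\xi+\xi'+\xi''=0$. Here $\sigma\xi=\xi$ and $\sigma\xi'=\xi''$. In both cases $L_-$ has no walls, and
$$A_L^\sigma=(1+\sigma)A_L=\Z\xi .$$
Since $(1+\sigma)L^*=2L_+^*$, it follows that
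\begin{equation}
\label{xi}
(L^*\cap (L_+\otimes\Q))/L_+=2A_{L_+}=\Z\xi .
\end{equation}
Conversely, let $L_+\subset L$ be a primitive hyperbolic sublattice satisfying (\ref{xi}). Then $L$ projects to the 2-torsion of $A_{L_+}$, so the reflection $\sigma$ in $L_+$ is integral. Its action on $A_L$ depends only on $\xi$, so it equals $-\tau$.

Glue $L_+$ along $\xi$ to $T(E_{14})$, respectively $T(W_{13})$. By (\ref{xi}) the result is a 2-elementary lattice $N$, with $H\neq0$ in the second case. The walls of $L_+$ are those of this embedding. By \cite[1.15.1]{Nik}, the lattice $L_-$ has the following invariants:
$$
\begin{array}{c|c|c|c}
 & q_{L_+} & q_{L_-} & \rk L_-\\
\hline
Q_{12}^+ & q_0\oplus[-2/3] & -q_0\oplus[2/3] & r-2\\
U_{12}^+ & q_0\oplus[-5/8] & -q_0\oplus[1/8] & r-1\\
U_{12}^+ & q_0\oplus[-1/8] & -q_0\oplus[-3/8] & r-1
\end{array}
$$
Apply the existence criterion to $L_-$. For $Q_{12}^+$, the triples $(L_+,\xi,C_+)$ that occur are the components of $E_{14}$ with $k\ge1$ and $N\ne(2,0)_0$. There are 38 of them. For $U_{12}^+$ we need $a\le r$. Condition $(*)$ excludes the characteristic type $(2,2)$, and also $(6,6)_0$, the only candidate outside Table \ref{t2}. This leaves 26 of the 27 components of $W_{13}$ with $H\ne0$.

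Fix such a triple. It determines the primitive hull of $T\oplus L_+$ in $K$. It remains to choose a cone of $L_-$ and the gluing of $L_-$ to this hull. By Lemma \ref{uniq} this gives one or two components. It gives one exactly when some isometry exchanging the cones of $L_-$ acts on $A_{L_-}$ in the same way as an automorphism of the triple. Such automorphisms are trivial on $2A_{L_-}$, which embeds in $A_L$.

By Lemma \ref{rev} we get two components for $L_-=\la6$, $\la8$, $\la8\oplus\bA_1$. These correspond to the two components of $E_{14}$ of type $(3,1)$, and to the components $(2,2)_0$ and $(3,3)$ of $W_{13}$.

For $L_-=\la6\oplus\bA_1$ and $\la8\oplus2\bA_1$ we have $L_+=\bU\oplus\bA_2\oplus\bD_6$ and $\bU\oplus\la{-8}\oplus\bD_6$. The sign change of one coordinate of $\bD_6$ preserves a chamber in each cone. It acts on $A_{L_-}$ as the reflection in a class of order 2 and square 1. In the second case this class is orthogonal to a class of square $-\frac38$. These conditions determine it: it is half the sum of the basis vectors of $L_-$. So by Lemma \ref{rev}b) there is one component over each of these triples.

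All other triples give one component by Lemma \ref{rev}. The totals are $38+2=40$ and $26+2=28$. Theorem \ref{main} is proved. \hfill $\Box$

\section{Proof of Theorem \ref{x10}}
\label{px10}

By \cite{V3} there are at least 44 and 14 components. For the upper bounds we follow the approach of \cite{Lo78}.

\subsection{Components and involutions}
The Milnor lattice of the surface $z^2=x^4\pm x^2y^2+y^5$ is $\Z e\oplus Q$. Here $e$ spans the radical, and $Q\cong\la2\oplus\bE_8$ is the root lattice of the graph $T_{2,4,5}$. The Weyl group $W$ of this graph is $O^+(Q)$, and the monodromy group is $\Gamma=Q\rtimes W$.

We use the following result of Looijenga \cite[Ch.~III]{Lo81}; see also \cite[\S 8]{All}. In a small ball in the base of the miniversal deformation of the surface, the fibers with only simple singularities are parametrized by $\Omega/\Gamma$. Here $\Omega$ is an open invariant subset of the tube domain over a cone of $Q$. The discriminant is the image of the reflection hyperplanes, and outside it $\Omega$ is the monodromy covering. As the ball shrinks, the sets $\Omega$ are cofinal with open sets stable under translations by the tube domain.

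The latter sets are contractible. By the local conic structure, the inclusions between the sets $\Omega$ are homotopy equivalences. Hence $\Omega$ is contractible.

Let $\sigma_0$ be the action of conjugation on the homology of one real Milnor fiber. The lifts of conjugation to $\Omega$ correspond to the elements of the coset $\Gamma\sigma_0$. By Smith theory, each involution in this coset has a non-empty connected fixed set. If a reflection hyperplane meets this set in codimension one, the reflection commutes with the involution and exchanges the two sides. Therefore {\em the components correspond bijectively to the $\Gamma$-conjugacy classes of involutions in $\Gamma\sigma_0$}.

Both germs occur in the family $W_{12}$, where both eigenlattices $L_\pm$ are hyperbolic. The one not containing $e$ is orthogonal to $e$. So, after a possible change of the sign of $\sigma_0$, the coset consists of the maps
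$$e\mapsto-e,\qquad x\mapsto wx+(\ell\cdot x)e\quad(x\in Q),$$
with $w\in W$ and $\ell$ in a fixed class of $Q^*/Q=\Z/2$. Such a map is an involution when $w^2=1$ and $w\ell=\ell$. Conjugation by $Q$ changes $\ell$ by $(1+w)Q$. For each conjugacy class of $w$, we must therefore count the orbits of its centralizer on
$$P_w=(Q^*)^w/(1+w)Q .$$

\subsection{Counting the orbits}
Let $M$ and $J$ be the $(+1)$- and $(-1)$-eigenlattices of $w$. Both are 2-elementary. By \cite{Ri}, $J$ is a sum of lattices $\bA_1,\bD_{2n},\bE_7,\bE_8$. The non-zero class of $Q^*/Q$ has square $\frac12$ and is represented in exactly one of $J\otimes\Q$ and $M\otimes\Q$.

1. Suppose that it is represented in $J\otimes\Q$. Then $a(J)=a(M)+1$, so $\rk M+a(M)\le8$. Thus $M$ is one of the ten lattices
$$\la2\oplus n\bA_1,\quad \bU\oplus n\bA_1\quad(0\le n\le3),\quad \bU(2),\quad \bU\oplus\bD_4 .$$
The corresponding lattices $J$ are, in the same order,
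$$\bE_7\oplus\bA_1,\ \ \bD_6\oplus\bA_1,\ \ \bD_4\oplus2\bA_1,\ \ 5\bA_1;$$
$$\bE_7,\ \ \bD_6,\ \ \bD_4\oplus\bA_1,\ \ 4\bA_1;\qquad \bD_6\oplus\bA_1;\qquad 3\bA_1 .$$
The classes of square $\frac12$ in $A_J$ form one $O(J)$-orbit, except for $\bD_6\oplus\bA_1$, whose two orbits correspond to its two appearances. So $M$ determines $w$ up to conjugacy.

Here $P_w=M/2M^*$, and always $\ell\in Q$. This group is trivial for $\la2\oplus n\bA_1$ and $\bU(2)$, and has order 4 otherwise. Reflections in roots leave at most three orbits for $\bU$ and $\bU\oplus\bD_4$. They leave two for $\bU\oplus n\bA_1$, $n\ge1$, which contains $\bA_2$. This gives at most $5+6+6=17$ classes.

2. Suppose that the class is represented in $M\otimes\Q$. Then $\rk J+a(J)\le8$, and $J$ determines $w$ up to conjugacy. So $w$ is one of the ten involutions (including 1) of the summand $\bE_8$. Thus $M=\Z h\oplus J'$, where $h^2=2$ and $J'$ is the complement of $J$ in $\bE_8$. Write $\ell=\frac n2h+\zeta$. Then
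$$P_w=\{(n,\zeta)\}=\Z/4\oplus J'/2J'^* ,$$
and $\ell\in Q$ exactly when $n$ is even.

The group $J'/2J'^*$ is trivial for $J'=0,\bA_1,\dots,4\bA_1$. The Weyl group of $J'$ has two orbits on its non-zero elements for $\bE_8$, and one in the other four cases. For $\beta\in J'$ of square $-4$, the reflection in the root $h+\beta$ sends $(n,\zeta)$ to $(n+2,\zeta+\beta)$ whenever $n+\zeta\cdot\beta$ is odd. These reflections leave the following numbers of orbits for each $J'$:
$$
\begin{array}{c|c|c|c|c|c}
J' & 0,\ \bA_1 & 2\bA_1,\ 3\bA_1,\ 4\bA_1 & \bD_4 & \bD_4\oplus\bA_1,\ \bD_6,\ \bE_7 & \bE_8\\
\hline
n\ \mbox{even} & 2 & 2 & 4 & 3 & 4\\
n\ \mbox{odd} & 2 & 1 & 2 & 1 & 2
\end{array}
$$
The sums over the ten lattices are 27 and 14.

So the coset with $\ell\in Q$ has at most $17+27=44$ classes of involutions, and the other has at most 14. This proves the theorem for $X_{10}^3$.

The first coset contains an involution that is trivial mod 2. For $X_{10}^1$, conjugation exchanges two of the three boundary circles of the Milnor fiber of the curve. So it acts non-trivially on the vanishing homology mod 2, which is the same for the curve and for the surface. Hence $X_{10}^1$ corresponds to the second coset. \hfill $\Box$

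\end{document}
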